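\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gH}{\mathfrak{H}_\Lambda}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ep}{E_{\rm pair}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{#2}\ }
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}
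\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf The HVZ Theorem for Excited States in the Mean-Field Approximation of No-Photon Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hainzl, Lewin and S\'er\'e proved that the minimizing sequences of the Bogoliubov-Dirac-Fock (BDF) energy in a charge sector are precompact exactly when a binding condition holds. In every integer charge sector, and under the same assumptions, we extend this result from the ground state energy to all energies below a threshold $\Sigma$. The Palais-Smale condition holds at every level below $\Sigma$, and it fails at $\Sigma$. The threshold is given by the charged channels of the binding condition and by one additional neutral channel, for which we give explicit bounds.

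We deduce that the energies of stationary states below $\Sigma$ can only accumulate at $\Sigma$, and that the binding condition implies a power-law stability inequality for ground states. Finally, we construct excited states by a min-max principle and compute the limit of the min-max levels. In contrast with Hartree-Fock theory, this limit lies strictly above $\Sigma$ as soon as a free electron lowers its energy by polarizing the vacuum.
\end{abstract}

\section{Introduction}

The kinetic energy of a relativistic electron is given by the Dirac operator $D^0=-i\boldsymbol{\alpha}\cdot\nabla+\beta$, whose spectrum $(-\infty,-1]\cup[1,\infty)$ has no lower bound. The Bogoliubov-Dirac-Fock model of Chaix and Iracane \cite{CI} restores a variational structure by treating the electrons together with the Dirac sea. A state is an orthogonal projector $P$ of infinite rank. Its energy $\E^\nu(P)$ in the field of a nuclear density $\nu$, and its charge, are measured relative to those of the free vacuum \cite{HLS1,HLSo}.

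Let $E^\nu(N)$ be the lowest energy in the sector of charge $N\in\Z$. The main theorem of Hainzl, Lewin and S\'er\'e in \cite{HLS} says that all minimizing sequences for $E^\nu(N)$ are precompact if and only if
\begin{equation}\label{binding}
E^\nu(N)<\min_{K\in\Z\setminus\{0\}}\big\{E^\nu(N-K)+E^0(K)\big\}.
\end{equation}
They verified \eqref{binding} in the weak coupling and non-relativistic regimes. Gravejat, Lewin and S\'er\'e \cite{GLS} then treated the convex model without exchange term. Sok verified \eqref{binding} in a non-relativistic regime which retains the vacuum polarization \cite{Sok2}, and he showed that a single electron binds in the absence of nuclei \cite{Sok1}. These results concern ground states. The only BDF excited states we know of in the literature are positronium-type states with $\nu=0$, built by Sok \cite{Sok3} in symmetry classes near the non-relativistic limit.

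The linear theorem of Hunziker, van Winter and Zhislin (HVZ), on which \eqref{binding} is modelled, is not restricted to ground states. It identifies the lowest energy at which a sequence of approximate eigenfunctions can lose compactness, and it shows that the spectrum is discrete below that energy. In a nonlinear model the role of approximate eigenfunctions is played by Palais-Smale sequences. For non-relativistic Hartree-Fock atoms, Lions \cite{Lions} proved the compactness of such sequences under a bound on their Morse index. Lewin \cite{Lewin} proved it without such a bound below the first ionization threshold, and Ashida \cite{Ashida} showed that the critical values are discrete there. Lewin's argument relies on the fact that the particles which escape repel each other. This is not available in the BDF model, where electrons attract positrons and bind to the polarization they create.

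The aim of this paper is to prove the full HVZ theorem for the BDF model. We show in Theorem \ref{thm_HVZ} that the lowest level at which the Palais-Smale condition fails is exactly
\begin{equation}\label{def_Sigma}
\Sigma^\nu(N):=\min\Big\{\min_{K\in\Z\setminus\{0\}}\big\{E^\nu(N-K)+E^0(K)\big\}\,,\ E^\nu(N)+\Ep\Big\}.
\end{equation}
Here $\Ep>0$ is the lowest energy of a neutral excitation of the free vacuum. It depends neither on $\nu$ nor on $N$. Condition \eqref{binding} is the statement $E^\nu(N)<\Sigma^\nu(N)$. We need no smallness or symmetry assumption beyond the hypotheses of \cite{HLS}.

Above the ground state energy a new difficulty appears. An orbital may split into a part which stays near the nuclei and a part which leaves, so that the weak limit of the sequence has fractional occupation numbers. A comparison of energies cannot exclude this, because losing a small fraction of a particle costs little. We rearrange the split orbitals so that each lies entirely on one side. This produces a function on a union of finite-dimensional Grassmannians, to which we apply Morse theory. Either an integer charge can be sent to infinity without raising the energy, or the states at infinity fill a non-contractible two-sphere. In the first case the energy is at least the right-hand side of \eqref{binding}. In the second it is at least $E^\nu(N)+\Ep$.

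We then draw consequences. The energy levels below $\Sigma^\nu(N)$ are discrete, and the compactness statement of \cite{HLS} becomes an inequality (Theorem \ref{thm_discrete}). A min-max principle produces excited states (Theorem \ref{thm_minmax}), whose number tends to infinity in the weak coupling limit.

The model and the results are presented in Section \ref{sec_results}. Section \ref{sec_prelim} collects the tools, and the three theorems are proved in Sections \ref{sec_HVZ}--\ref{sec_minmax}. The finite-dimensional lemma behind Theorem \ref{thm_HVZ} is proved in the Appendix.

\section{Model and main results}\label{sec_results}

\subsection{The Bogoliubov-Dirac-Fock energy}

We use the setting of \cite{HLS}, whose statements we quote with the numbering of the arXiv version. Throughout,
$$0\le\alpha<4/\pi,\qquad a:=\pi\alpha/4<1,\qquad \Lambda>0,$$
and $\gH$ is the space of functions in $L^2(\R^3,\C^4)$ with Fourier support in $B(0,\Lambda)$. All operators are compressed to $\gH$. We write $\norm{\cdot}$ for the operator norm and $\norm{\cdot}_p$ for the norm of the Schatten class $\gS_p$.

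The self-consistent free Dirac operator $\cD^0$ of \cite{HLSo} is a bounded Fourier multiplier on $\gH$. Its spectrum is symmetric about $0$, and $|\cD^0|\ge\sqrt{1-\Delta}$. We set
$$\Pi:=\chi_{(-\infty,0)}(\cD^0),\qquad m:=\min\sigma(|\cD^0|)\ge1 .$$
These are denoted by $\mathcal P^0_-$ and $m(\alpha)$ in \cite{HLS}. Let $\cX$ be the Banach space of self-adjoint $Q\in\gS_2$ such that $Q^{++}=(1-\Pi)Q(1-\Pi)$ and $Q^{--}=\Pi Q\Pi$ are trace-class, with $\norm{Q}_\cX=\norm{Q}_2+\norm{Q^{++}}_1+\norm{Q^{--}}_1$. Put $\rho_Q(x)=\tr_{\C^4}Q(x,x)$ and
$$D(f,g)=4\pi\int\frac{\overline{\widehat f(k)}\,\widehat g(k)}{|k|^2}\,dk,\qquad \Ex(Q)=\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy,$$
$$\cB(Q)=\frac\alpha2\big(D(\rho_Q,\rho_Q)-\Ex(Q)\big).$$
The symmetric bilinear forms associated with $\Ex$ and $\cB$ are written with two arguments. The nuclear density $\nu$ is any real element of the Coulomb space $\cC=\{f: D(f,f)<\infty\}$.

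For $\Gamma=\Pi+Q$ with $Q\in\cX$, the charge of $\Gamma$ is $\tr(Q^{++}+Q^{--})$ and its energy is
\begin{equation}\label{def_energy}
\E^\nu(\Gamma):=\tr\big(|\cD^0|(Q^{++}-Q^{--})\big)-\alpha D(\nu,\rho_Q)+\cB(Q).
\end{equation}
We call $\Gamma$ a \emph{mixed state} if $0\le\Gamma\le1$. The number $E^\nu(N)$ is the infimum of $\E^\nu$ over the mixed states of charge $N$. The mean-field operator is
$$\cD_\Gamma:=\cD^0-V_\nu+W(Q),\qquad V_\rho:=\alpha\,\rho*|\cdot|^{-1},\qquad W(Q):=V_{\rho_Q}-\alpha\frac{Q(x,y)}{|x-y|}.$$

An orthogonal projector $P=\Pi+Q$ with $Q\in\gS_2$ satisfies $Q^2=Q^{++}-Q^{--}$. Hence $Q\in\cX$, and its charge is an integer \cite[Lemma 2]{HLS1}. We denote by $\cM(N)$ the set of these projectors which have charge $N$. It is a closed Hilbert submanifold of $\Pi+\gS_2$. On its bounded subsets the distances of $\gS_2$ and $\cX$ are equivalent. By Lieb's variational principle \cite{Lieb}, in the form of \cite[Proposition 7]{HLS}, we have $E^\nu(N)=\inf_{\cM(N)}\E^\nu$.

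\subsection{The threshold for compactness}

A \emph{stationary state} is a critical point of $\E^\nu$ on $\cM(N)$, that is, a solution of
$$G^\nu(P):=[\cD_P,P]=0 .$$
A \emph{Palais-Smale sequence at level $c$} is a sequence $(P_n)$ in $\cM(N)$ with
$$\E^\nu(P_n)\to c,\qquad \norm{G^\nu(P_n)}_2\to0 .$$
The constant in \eqref{def_Sigma} is
$$\Ep:=\inf\big\{c>0\ :\ \E^0\text{ has a Palais-Smale sequence at level $c$ in }\cM(0)\big\}.$$

\begin{proposition}[The neutral channel]\label{prop_pair}
For every cut-off $\Lambda$,
$$2m\,(1-\pi\alpha/4)^2\le\Ep\le2m .$$
\end{proposition}

Our main result is the following.

\begin{theorem}[HVZ theorem]\label{thm_HVZ}
Let $0\le\alpha<4/\pi$, $\Lambda>0$, $\nu\in\cC$ and $N\in\Z$, and let $\Sigma^\nu(N)$ be given by \eqref{def_Sigma}.
\begin{itemize}
\item[$(i)$] Every Palais-Smale sequence of $\E^\nu$ in $\cM(N)$ at a level $c<\Sigma^\nu(N)$ has a subsequence which converges in $\cX$ to a stationary state.
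\item[$(ii)$] At the level $\Sigma^\nu(N)$ there is a Palais-Smale sequence without any convergent subsequence.
\end{itemize}
\end{theorem}

\begin{remark}
For $\alpha=1/137$, Proposition \ref{prop_pair} gives $\Ep\ge1.977\,m$. So $\Sigma^\nu(N)$ is just the right-hand side of \eqref{binding}, unless the two sides of \eqref{binding} differ by almost twice the rest energy of an electron.
\end{remark}

\subsection{Discreteness of the levels and stability of ground states}

\begin{theorem}[Discrete spectrum and stability]\label{thm_discrete}
Let $\alpha,\Lambda,\nu,N$ be as in Theorem \ref{thm_HVZ}.
\begin{itemize}
\item[$(i)$] For each $c<\Sigma^\nu(N)$, the stationary states in $\cM(N)$ of energy at most $c$ form a compact set, on which $\E^\nu$ takes finitely many values. Each of them has finite Morse index and finite nullity.
\item[$(ii)$] Assume that $\alpha>0$ and that \eqref{binding} holds, and let $\cZ$ be the set of minimizers for $E^\nu(N)$. There exist $\kappa>0$ and $p\ge2$ such that every mixed state $\Gamma$ of charge $N$ satisfies
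\begin{equation}\label{stability}
\E^\nu(\Gamma)\ge E^\nu(N)+\kappa\,\min\big\{1,\dist_\cX(\Gamma,\cZ)\big\}^p .
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Existence of excited states}

The two-form $\omega=i\tr(P\,dP\wedge dP)$ on $\cM(N)$ is closed. It represents a multiple of the first Chern class of the determinant bundle, see \cite[Chapter 7]{PS}. We use the same letter for its class in real cohomology, and we define for $k\ge0$
$$c_k:=\inf\big\{c\ :\ \omega^k\neq0\text{ in the cohomology of }\{P\in\cM(N):\E^\nu(P)<c\}\big\}.$$
Thus $E^\nu(N)=c_0\le c_1\le\cdots$. We also introduce
$$\Theta^\nu(N):=\min\big\{E^\nu(N-1),E^\nu(N+1)\big\}+m .$$
Rank-one trial states and charge conjugation give $E^0(1)=E^0(-1)\le m$. Therefore
\begin{equation}\label{two_thresholds}
\Theta^\nu(N)-\Sigma^\nu(N)\ge m-E^0(1)\ge0 .
\end{equation}

\begin{theorem}[Min-max principle]\label{thm_minmax}
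Let $\alpha,\Lambda,\nu,N$ be as in Theorem \ref{thm_HVZ}.
\begin{itemize}
\item[$(i)$] If $c_k<\Sigma^\nu(N)$, then $c_0,\dots,c_k$ are energies of stationary states, and there are at least $k+1$ stationary states of energy at most $c_k$.
\item[$(ii)$] For every $P'\in\cM(N-1)$ we have $c_k\le\E^\nu(P')+e_{k+1}(P')$. Here $e_j(P')$ is the $j$th Courant-Fischer level of the compression of $\cD_{P'}$ to $\ker P'$.
\item[$(iii)$] $\lim_{k\to\infty}c_k=\Theta^\nu(N)$.
\end{itemize}
\end{theorem}

Parts $(i)$ and $(ii)$ give a criterion for the existence of excited states which is valid at any coupling. We check it in the regime of \cite[Theorem 2]{HLS}.

\begin{corollary}[Weak coupling]\label{cor_weak}
Fix $\Lambda$, an integer $N\ge1$ and $\bar\nu\in\cC$. Assume that $D^0-t\bar\nu*|\cdot|^{-1}$ is injective on $\gH$ for all $t\in[0,1]$, and that for $t=1$ it has infinitely many eigenvalues in $(0,1)$. Let $\nu=\bar\nu/\alpha$. Then the number of distinct energies below $\Sigma^\nu(N)$ of stationary states in $\cM(N)$ tends to infinity as $\alpha\to0$.
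\end{corollary}

\begin{remark}
For Hartree-Fock atoms with $N<Z+1$, the min-max method gives infinitely many levels below the ionization threshold \cite{Lewin}. The analogous statement for the levels $c_k$ is false. Indeed $E^0(1)<m$ when $\alpha>0$, $\alpha\log\Lambda$ and $1/\Lambda$ are small \cite{Sok1}. By \eqref{two_thresholds} and part $(iii)$, only finitely many $c_k$ then lie below $\Sigma^\nu(N)$, whatever $\nu$ and $N$ are. We do not decide whether other critical values can accumulate at $\Sigma^\nu(N)$, nor whether the levels $c_k\ge\Sigma^\nu(N)$ are attained.
\end{remark}

\section{Preliminaries}\label{sec_prelim}

\subsection{Basic estimates}

The map $Q\mapsto\rho_Q$ is bounded from $\gS_2$ to $L^2$ and from $\cX$ to $\cC$, and $\norm{[V_\rho,\Pi]}_2\le C\norm{\rho}_\cC$; see \cite[Lemma 1 and Appendix A]{HLS}. The Sobolev and Kato-Seiler-Simon inequalities give $\norm{V_\rho}_6\le C\norm{\rho}_\cC$. By Hardy's inequality and the cut-off, the kernel $Q(x,y)/|x-y|$ has $L^2$ norm at most $C\norm{Q}_2$. This has two consequences.
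\begin{itemize}
\item The maps $\E^\nu$, $G^\nu$ and $\Gamma\mapsto\cD_\Gamma-\cD^0$ are continuous polynomials on $\Pi+\cX$, with values in $\R$, $\gS_2$ and $\gS_6$ respectively. In particular they are Lipschitz on bounded sets.
\item The spectrum of $\cD_\Gamma$ in $(-m,m)$ is discrete.
\end{itemize}
Kato's inequality $|x|^{-1}\le\frac\pi2|\nabla|$ gives
\begin{equation}\label{Kato}
\frac\alpha2\Ex(Q)\le a\tr(|\cD^0|Q^2),\qquad \E^\nu(P)\ge(1-a)m\norm{P-\Pi}_2^2-\frac\alpha2D(\nu,\nu)
\end{equation}
for self-adjoint $Q\in\gS_2$ and for $P\in\cM(N)$. So the sublevel sets of $\E^\nu$ in $\cM(N)$ are bounded. Since $\norm{P-\Pi}_2^2\ge|N|$, the minimum over $K$ in \eqref{def_Sigma} is attained.

For a self-adjoint trace-class operator $\delta$ we have
\begin{equation}\label{expand}
\E^\nu(\Gamma+\delta)=\E^\nu(\Gamma)+\tr(\cD_\Gamma\delta)+\cB(\delta).
\end{equation}
The direct and exchange terms cancel for a rank-one operator. For two positive rank-one operators, the mixed direct term dominates the mixed exchange term by the Cauchy-Schwarz inequality. Thus
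\begin{equation}\label{sign}
\cB(\kb ff)=0,\qquad \cB(\kb ff-\kb gg)\le0\qquad(f,g\in\gH).
\end{equation}
Let $P\in\cM(N)$ satisfy $\E^\nu(P)\le\Theta^\nu(N)-g$. Applying \eqref{expand} and \eqref{sign} to $P\mp\kb ff\in\cM(N\mp1)$, as in Koopmans' theorem, we find for unit vectors $f$
\begin{equation}\label{Koopmans}
\langle f,\cD_Pf\rangle\le m-g\quad\text{if }Pf=f,\qquad \langle f,\cD_Pf\rangle\ge-m+g\quad\text{if }Pf=0 .
\end{equation}

The tangent space of $\cM(N)$ at $P$ consists of the self-adjoint $Z\in\gS_2$ with $PZP=(1-P)Z(1-P)=0$. By \eqref{expand} and density, the gradient of $\E^\nu$ is $[G^\nu(P),P]$, which has the same norm as $G^\nu(P)$. This vector field is bounded and Lipschitz on sublevel sets. Hence the flow
\begin{equation}\label{flow}
\dot P=-[G^\nu(P),P],\qquad \frac{d}{dt}\E^\nu(P)=-\norm{G^\nu(P)}_2^2,
\end{equation}
exists for all positive times.

Finally, let $P'\in\cM(N-1)$ and let $f$ run over the unit vectors of a $(k+1)$-dimensional subspace of $\ker P'$. The projectors $P'+\kb ff$ form a copy of $\C\mathbb P^k$ in $\cM(N)$. The same holds for $P'-\kb ff$ with $P'\in\cM(N+1)$ and $f\in\Ran P'$. We call these sets \emph{projective subspaces}. On each of them $\omega$ is a nonzero multiple of the Fubini-Study form, so $\omega^k$ has a nonzero integral.

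\subsection{Decoupling at infinity}

\begin{lemma}\label{lem_decoupling}
Let $\Gamma=\Pi+Q$ with $Q\in\cX$. Let $(R_n)$ be bounded in $\cX$, with $R_n\wto0$ in $\gS_2$.
\begin{itemize}
\item[$(i)$] We have $W(R_n)\to0$ strongly, $\cB(Q,R_n)\to0$, and
$$\E^\nu(\Gamma+R_n)=\E^\nu(\Gamma)+\E^0(\Pi+R_n)+o(1).$$
\item[$(ii)$] If $R_n\to0$ strongly, then $G^\nu(\Gamma+R_n)-G^\nu(\Gamma)-G^0(\Pi+R_n)\to0$ in $\gS_2$.
\item[$(iii)$] If $R_n=\kb{\phi}{\xi_n}+\kb{\xi_n}{\phi}$ with $\xi_n\wto0$, then $\norm{\rho_{R_n}}_\cC+\Ex(R_n)\to0$.
\end{itemize}
\end{lemma}

Here and below, ``strongly'' refers to the strong operator topology.

\begin{proof}
$(i)$ The densities $\rho_{R_n}$ are bounded in $\cC$ and tend weakly to $0$ in $L^2$, hence weakly in $\cC$. This gives the last two claims. Because of the cut-off, the functions $V_{\rho_{R_n}}$ are uniformly bounded and tend to $0$ pointwise. For $f\in\gH$, the functions
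$$u_n(x)=\int\frac{R_n(x,y)f(y)}{|x-y|}\,dy$$
are also uniformly bounded and tend to $0$ pointwise. Moreover
$$|u_n(x)|^2\le\norm{R_n(x,\cdot)}_{L^2}^2\,\big(|f|^2*|\cdot|^{-2}\big)(x),$$
and the last factor vanishes at infinity. Hence $u_n\to0$ in $L^2$, and $W(R_n)f\to0$.

$(ii)$ The difference equals $[W(Q)-V_\nu,R_n]+[W(R_n),Q]$. Approximate the compact operator $W(Q)-V_\nu$ in norm, and $Q$ in $\gS_2$, by finite-rank operators. Then use the strong convergence of $R_n$ and of $W(R_n)$.

$(iii)$ By the cut-off, $\xi_n\to0$ locally uniformly. Hence $\rho_{R_n}\to0$ in $L^1$, and also in $\cC$ since its Fourier support is bounded. Finally $\Ex(R_n)\le4\int(|\phi|^2*|\cdot|^{-1})|\xi_n|^2\to0$.
\end{proof}

The operators in this lemma need not be projectors, so we shall have to round them off. For $\Gamma=\Pi+Q\in\Pi+\cX$ set
$$J(\Gamma):=\Gamma^2-\Gamma=Q^2-Q^{++}+Q^{--}\in\gS_1,\qquad \Gamma^\sharp:=\chi_{(1/2,\infty)}(\Gamma).$$
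The spectral theorem and an expansion of the square give
\begin{equation}\label{round}
\norm{\Gamma^\sharp-\Gamma}_1\le2\norm{J(\Gamma)}_1,\qquad J(\Gamma+R)=J(\Gamma)+J(\Pi+R)+QR+RQ .
\end{equation}
If $(R_n)$ is bounded in $\gS_2$, then
\begin{equation}\label{cross}
\limsup_{n\to\infty}\norm{QR_n}_1\le\norm{Q}_2\ \sup_{\pi}\ \limsup_{n\to\infty}\norm{\pi R_n}_2,
\end{equation}
where $\pi$ runs over the finite-rank orthogonal projectors. To see this, write $Q=Q\pi+Q(1-\pi)$ with $\norm{Q(1-\pi)}_2$ small. The right-hand side of \eqref{cross} vanishes if $R_n=R_n^*\to0$ strongly.

\subsection{The neutral sector}

\begin{proof}[Proof of Proposition \ref{prop_pair}]
Take unit vectors $f_n\in\ker\Pi$ and $g_n\in\Ran\Pi$ whose Fourier transforms are supported in sets of vanishing measure, on which $|\cD^0|\to m$ uniformly. Then $f_n,g_n\to0$ in $L^\infty$. For $Q_n=\kb{f_n}{f_n}-\kb{g_n}{g_n}$ it follows that $\rho_{Q_n}\to0$ in $\cC$ and that $Q_n(x,y)/|x-y|\to0$ in $L^2$. So $\Pi+Q_n$ is a Palais-Smale sequence at level $2m$.

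For the lower bound, let $P=\Pi+Q\in\cM(0)$ and $\tau=\tr Q^2$. The operator $Q^2$ commutes with $P$ and $\Pi$. Its two blocks $Q^{++}$ and $-Q^{--}$ both have trace $\tau/2$, so $Q^2\le\tau/2$. We differentiate the energy along the tangent vector
$$Z:=PQ(1-P)+(1-P)QP=Q-(2P-1)Q^2 .$$
It satisfies $Z^2=Q^2(1-Q^2)$ and $Z^{++}-Z^{--}=2Z^2$. Put $T=\tr(|\cD^0|Q^2)$ and $T'=\tr(|\cD^0|Z^2)\ge(1-\tau/2)T$. Then
$$d\E^0(P)Z=2T'+\alpha D(\rho_Q,\rho_Z)-\alpha\Ex(Q,Z).$$
By \eqref{Kato}, $\alpha|\Ex(Q,Z)|\le a(T+T')$. Next, $\rho_Z=\rho_Q-\rho'$ with $|\rho'|\le\rho_{Q^2}$. Kato's inequality gives $\rho_{Q^2}*|\cdot|^{-1}\le\frac\pi2T$, and hence
$$\alpha D(\rho_Q,\rho_Z)\ge-\frac\alpha4D(\rho',\rho')\ge-\frac a2\,\tau T .$$
Altogether,
$$d\E^0(P)Z\ge\Big((2-a)\big(1-\tfrac\tau2\big)-a-\tfrac a2\tau\Big)T=(2-2a-\tau)\,T .$$
Along a Palais-Smale sequence at a level $c>0$, the left-hand side tends to $0$ and $T$ stays away from $0$. Therefore $\liminf\tau\ge2(1-a)$, and \eqref{Kato} yields $c\ge2m(1-a)^2$.
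\end{proof}

\begin{lemma}\label{lem_contract}
Every continuous map from $S^2$ to $\{P\in\cM(0):\E^0(P)<\Ep\}$ is null-homotopic in $\cM(0)$.
\end{lemma}

\begin{proof}
Let $0<\eps<c<\Ep$. By the definition of $\Ep$, the gradient is bounded away from $0$ on $\{\eps\le\E^0\le c\}$. So the flow \eqref{flow} carries $\{\E^0\le c\}$ into $\{\E^0\le\eps\}$ in finite time. For small $\eps$ we have $\norm{P-\Pi}<1/2$ on the latter set, by \eqref{Kato}. The homotopy $(\Pi+t(P-\Pi))^\sharp$, $0\le t\le1$, then contracts it to $\Pi$.
\end{proof}

\subsection{A quadratic form on Grassmannians}

Let $\Gr(r,d)$ be the manifold of orthogonal projectors of rank $r$ on $\C^d$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem_Grass}
Let $d\ge1$ and $\lambda={\rm diag}(\lambda_1,\dots,\lambda_d)$ with $0<\lambda_i<1$. Let $b$ be a real quadratic form on the Hermitian $d\times d$ matrices such that
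\begin{equation}\label{sign_b}
b(\kb ff)=0,\qquad b(\kb ff-\kb gg)\le0\qquad(f,g\in\C^d),
\end{equation}
and set $F(v):=b(v-\lambda)$. Assume that there is an integer $r$ such that $F(v)>0$ for every orthogonal projector $v$ whose rank is not $r$. Then $0<r<d$. Moreover, for every $\eps>0$, each continuous map $S^2\to\Gr(r,d)$ is homotopic to a map with values in $\{F\le\eps\}$.
\end{lemma}

\section{Proof of Theorem \ref{thm_HVZ}}\label{sec_HVZ}

We write $\Sigma=\Sigma^\nu(N)$. Steps 1--5 prove $(i)$ and Step 6 proves $(ii)$. Let $(P_n)$ be a Palais-Smale sequence at a level $c<\Sigma$. We pass to subsequences without changing notation.

\step{1}{The weak limit and its split orbitals.}
By \eqref{Kato}, the sequence $P_n-\Pi$ is bounded in $\cX$. We may assume that it converges weakly in $\gS_2$ to some $Q\in\cX$. Then $\Gamma=\Pi+Q$ is a mixed state. Lemma \ref{lem_decoupling}$(i)$ shows that $\cD_{P_n}\to\cD_\Gamma$ strongly, and therefore
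$$[\cD_\Gamma,\Gamma]=0 .$$
Since $P_n^2=P_n$, we also have, in the weak operator topology,
\begin{equation}\label{square}
(P_n-\Gamma)^2\wto\Gamma-\Gamma^2 .
\end{equation}

We claim that $\Gamma$ is a projector. Until the end of Step 4 we assume that it is not. As $\Gamma-\Gamma^2$ is trace-class, the spectrum of $\Gamma$ in $(0,1)$ consists of eigenvalues of finite multiplicity. The corresponding subspace has a finite or infinite orthonormal basis $(\phi_i)$ with
$$\Gamma\phi_i=(1-\lambda_i)\phi_i,\qquad \cD_\Gamma\phi_i=\mu_i\phi_i,\qquad 0<\lambda_i<1 .$$
We fix an integer $d\ge1$, not larger than the number of these vectors, and we put
$$\eta:=\sum_{i>d}\lambda_i(1-\lambda_i).$$
The choice of $d$ will be made in Step 3. It allows us to take $\eta\le1$ as small as we like. Constants $C$ do not depend on $d$, and $o(1)$ refers to the limit $n\to\infty$ at fixed $d$.

For $i\le d$, the part of the $i$th orbital which escapes is
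$$\xi_{i,n}:=\frac{(P_n-\Gamma)\phi_i}{\sqrt{\lambda_i(1-\lambda_i)}}\wto0 .$$
By \eqref{square}, $\langle\xi_{i,n},\xi_{j,n}\rangle\to\delta_{ij}$. We have $(\cD_{P_n}-\mu_i)\phi_i\to0$ and $[\cD_{P_n},P_n]\to0$, and $\xi_{i,n}$ is a fixed linear combination of $\phi_i$ and $P_n\phi_i$. Hence the two parts have asymptotically the same energy:
\begin{equation}\label{same_energy}
(\cD_{P_n}-\mu_i)\phi_i\to0,\qquad(\cD_{P_n}-\mu_i)\xi_{i,n}\to0 .
\end{equation}
The space $L_n$ spanned by the $\phi_i$ and the $P_n\phi_i$, $i\le d$, is invariant under $P_n$. Changing the $\xi_{i,n}$ by $o(1)$, we may assume that $(\phi_i,\xi_{i,n})_{i\le d}$ is an orthonormal basis of $L_n$. For a $d\times d$ matrix $v$ we write
$$v^\phi=\sum_{i,j}v_{ij}\kb{\phi_i}{\phi_j},\qquad v^\xi=\sum_{i,j}v_{ij}\kb{\xi_{i,n}}{\xi_{j,n}} .$$
Up to $o(1)$, the vectors $\sqrt{1-\lambda_i}\,\phi_i+\sqrt{\lambda_i}\,\xi_{i,n}$ lie in the range of $P_n$, and the vectors $\sqrt{\lambda_i}\,\phi_i-\sqrt{1-\lambda_i}\,\xi_{i,n}$ lie in its kernel. Let $P_n^\circ$ be the projector which equals $P_n$ on $L_n^\perp$ and $0$ on $L_n$. With $\lambda={\rm diag}(\lambda_1,\dots,\lambda_d)$ we obtain, in trace norm,
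\begin{equation}\label{block}
P_n=P_n^\circ+(1-\lambda)^\phi+\lambda^\xi+S_n+o(1),
\end{equation}
where $S_n=\sum_{i\le d}\sqrt{\lambda_i(1-\lambda_i)}\,\big(\kb{\phi_i}{\xi_{i,n}}+\kb{\xi_{i,n}}{\phi_i}\big)$.

\step{2}{Rearranging the split orbitals.}
For an orthogonal projector $v$ on $\C^d$, of any rank, we set
$$P_n(v):=P_n^\circ+(1-v)^\phi+v^\xi\in\cM(N).$$
By \eqref{block}, $P_n(v)-P_n=\delta^\xi-\delta^\phi-S_n+o(1)$ with $\delta=v-\lambda$. We insert this in \eqref{expand}. The linear term tends to $0$ by \eqref{same_energy}. In the quadratic term, $S_n$ is negligible by Lemma \ref{lem_decoupling}$(iii)$, and $\cB(\delta^\phi,\delta^\xi)\to0$ by Lemma \ref{lem_decoupling}$(i)$. Along a subsequence, the quadratic forms $\delta\mapsto\cB(\delta^\phi)+\cB(\delta^\xi)$ converge to a form $b$. It satisfies \eqref{sign_b} because of \eqref{sign}. We have proved that, uniformly in $v$,
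\begin{equation}\label{energy_v}
\E^\nu(P_n(v))=c+F(v)+o(1),\qquad F(v):=b(v-\lambda).
\end{equation}

\step{3}{Splitting $P_n(v)$ into two projectors.}
The weak limit of $P_n^\circ$ is $\Gamma^\circ:=\Gamma-(1-\lambda)^\phi$, and $\norm{J(\Gamma^\circ)}_1=\eta$. Let
$$R_n:=P_n^\circ-\Gamma^\circ,\qquad T_n:=\Pi+R_n .$$
Since $R_n+v^\xi\wto0$, Lemma \ref{lem_decoupling}$(i)$ gives, uniformly in $v$,
\begin{equation}\label{split_v}
\E^\nu(P_n(v))=\E^\nu\big(\Gamma^\circ+(1-v)^\phi\big)+\E^0\big(T_n+v^\xi\big)+o(1).
\end{equation}
We now replace $\Gamma^\circ$ and $T_n$ by projectors which do not depend on $v$.

The projector $P':=(\Gamma^\circ)^\sharp$ annihilates $\phi_1,\dots,\phi_d$, and $\norm{P'-\Gamma^\circ}_1\le2\eta$. Next, $R_n\phi_i=0$ for $i\le d$, so $(\Gamma^\circ-\Pi)R_n=QR_n$. Since $J(P_n^\circ)=0$, the identity in \eqref{round} gives
$$J(T_n)=-J(\Gamma^\circ)-QR_n-R_nQ .$$
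As in \eqref{square}, $R_n^2\wto-J(\Gamma^\circ)$. So \eqref{cross} yields $\limsup\norm{J(T_n)}_1\le\eta+2\norm{Q}_2\sqrt\eta$. Furthermore $T_n\xi_{i,n}=(\Pi-\Gamma^\circ)\xi_{i,n}\to0$, because $\Pi-\Gamma^\circ$ is compact. Compressing $T_n$ to the orthogonal complement of the $\xi_{i,n}$ therefore changes it by $o(1)$ in trace norm. We round off this compression and obtain a projector $P_n''$ with
$$P_n''\xi_{i,n}=0\quad(i\le d),\qquad \norm{P_n''-T_n}_1\le C\sqrt\eta+o(1).$$

Suppose that $F(v)\le1$. By \eqref{energy_v} and \eqref{Kato}, $P_n(v)-\Pi$ is bounded in $\cX$ for large $n$, by a constant independent of $d$. The same is then true of its weak limit $\Gamma^\circ+(1-v)^\phi-\Pi$, and of the difference $R_n+v^\xi$. As the energy is Lipschitz on bounded sets, \eqref{energy_v} and \eqref{split_v} give
\begin{equation}\label{two_projectors}
\E^\nu\big(P'+(1-v)^\phi\big)+\E^0\big(P_n''+v^\xi\big)\le c+F(v)+C\sqrt\eta+o(1).
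\end{equation}
Both operators on the left are projectors. Their charges are integers whose sum is $N+O(\sqrt\eta)+o(1)$.

Fix $\eps\in(0,1)$ with $c+2\eps<\Sigma$. We choose first $d$ and then $n$ so large that the two charges add up to $N$ exactly, and that the error terms in \eqref{two_projectors} are at most $\eps$.

\step{4}{The weak limit is a projector.}
Let $F(v)\le\eps$. The left-hand side of \eqref{two_projectors} is then smaller than $\Sigma$. By the definition \eqref{def_Sigma}, this forces
\begin{equation}\label{forced}
P_n''+v^\xi\in\cM(0)\qquad\text{and}\qquad\E^0(P_n''+v^\xi)<\Ep .
\end{equation}
The first property determines the rank of $v$: it equals $r$, where $-r$ is the charge of $P_n''$. So the assumption of Lemma \ref{lem_Grass} holds, and $0<r<d$.

Consider the map $v\mapsto P_n''+v^\xi$ from $\Gr(r,d)$ to $\cM(0)$. Fix $v_0$ of rank $r-1$, and let $f$ run over the unit vectors of a two-dimensional subspace of $\ker v_0$. The two-sphere formed by the projectors $v_0+\kb ff$ is mapped onto a projective line of $\cM(0)$. The integral of $\omega$ over this line is not zero, so it is not null-homotopic.

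On the other hand, by Lemma \ref{lem_Grass} the sphere can be deformed within $\Gr(r,d)$ into $\{F\le\eps\}$. By \eqref{forced} and Lemma \ref{lem_contract}, its image is then null-homotopic in $\cM(0)$. This contradiction proves that $\Gamma$ is a projector.

\step{5}{Conclusion of the proof of $(i)$.}
Now \eqref{square} shows that $R_n:=P_n-\Gamma$ tends to $0$ strongly. By \eqref{round} and \eqref{cross}, the projectors $P_n'':=(\Pi+R_n)^\sharp$ satisfy $\norm{P_n''-\Pi-R_n}_1\to0$. Let $N-K$ be the charge of $\Gamma$. Then $P_n''\in\cM(K)$ for large $n$. Since $G^\nu(\Gamma)=0$, parts $(i)$ and $(ii)$ of Lemma \ref{lem_decoupling} show that $(P_n'')$ is a Palais-Smale sequence of $\E^0$ at the level
$$c':=c-\E^\nu(\Gamma)<\Sigma-E^\nu(N-K).$$
If $K\ne0$, this gives $c'<E^0(K)$, which is impossible. Hence $K=0$ and $0\le c'<\Ep$, so that $c'=0$. By \eqref{Kato}, $P_n''-\Pi\to0$ in $\gS_2$. Therefore $P_n-\Gamma\to0$ in $\gS_2$, and thus in $\cX$.

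\step{6}{Loss of compactness at the threshold.}
Write $\Sigma=E^\nu(N-K)+c'$, where either $K\ne0$ and $c'=E^0(K)$, or $K=0$ and $c'=\Ep$. In both cases $c'>0$. Running the flow \eqref{flow} for at most a unit time turns a minimizing sequence into a Palais-Smale sequence. Moreover, the set of levels of Palais-Smale sequences is closed. So there are Palais-Smale sequences $(P_n')\subset\cM(N-K)$ of $\E^\nu$ at level $E^\nu(N-K)$, and $(P_n'')\subset\cM(K)$ of $\E^0$ at level $c'$. We may assume that $\norm{P_n''-\Pi}_2\ge2\gamma$ for some $\gamma>0$.

Fix $n$, and let $R_y$ be the translate of $P_n''-\Pi$ by $y\in\R^3$. It tends to $0$ strongly as $|y|\to\infty$. By \eqref{round} and \eqref{cross}, the projector $P_{n,y}:=(P_n'+R_y)^\sharp$ differs from $P_n'+R_y$ by $o(1)$ in trace norm. In particular it belongs to $\cM(N)$ for large $|y|$. Lemma \ref{lem_decoupling} and translation invariance give
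$$\E^\nu(P_{n,y})\to\E^\nu(P_n')+\E^0(P_n''),\qquad \limsup_{|y|\to\infty}\norm{G^\nu(P_{n,y})}_2\le\norm{G^\nu(P_n')}_2+\norm{G^0(P_n'')}_2 .$$
Since $R_y\wto0$, we also have $\liminf_{|y|\to\infty}\norm{P_{n,y}-P}_2\ge2\gamma$ for each fixed $P\in\cM(N)$. We choose $y=y_n$ large enough, inductively in $n$. This gives a Palais-Smale sequence at level $\Sigma$ whose terms are at mutual distance at least $\gamma$. The proof of Theorem \ref{thm_HVZ} is complete.\qed

\section{Proof of Theorem \ref{thm_discrete}}\label{sec_discrete}

We use the \L ojasiewicz-Simon inequality in the following form \cite{Chill,FM}. Let $f$ be real-analytic near the origin of a real Hilbert space. Suppose that $\nabla f(0)=0$ and that the Hessian at $0$ is a Fredholm operator. Then there are $\theta\in(0,1/2]$ and $C$ such that, near the origin,
\begin{equation}\label{Loja}
|f(Z)-f(0)|^{1-\theta}\le C\norm{\nabla f(Z)} .
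\end{equation}
Analyticity was also the source of discreteness in \cite{Ashida}.

\step{1}{The Hessian is a Fredholm operator.}
Let $P\in\cM(N)$ be a stationary state with $g:=\Theta^\nu(N)-\E^\nu(P)>0$. By \eqref{two_thresholds}, this includes all stationary states below $\Sigma^\nu(N)$. The chart
$$Z\mapsto e^{[Z,P]}Pe^{-[Z,P]}=P+Z+(1-2P)Z^2+\cdots$$
is analytic from the tangent space at $P$ into $\Pi+\cX$. In this chart the energy is analytic, and its second-order term is
$$q(Z)=\tr(HZ^2)+\cB(Z),\qquad H:=\cD_P(1-2P).$$
The operator $H$ is self-adjoint and $H-|\cD^0|$ is compact. By \eqref{Koopmans}, $H\ge-m+g$. We claim that all tangent vectors with $\norm{Z_n}_2=1$ and $Z_n\wto0$ satisfy
\begin{equation}\label{essential}
\liminf_{n\to\infty}q(Z_n)\ge\min\{g/2,(1-a)m\}>0 .
\end{equation}
By Weyl's criterion, the essential spectrum of the Hessian is then strictly positive. So the Hessian is Fredholm, with finite index and nullity.

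To prove \eqref{essential}, we may assume that $Z_n^2$ converges weakly-$*$ in $\gS_1$ to some $\sigma\ge0$. Let $\pi$ be a finite-rank orthogonal projector, $\bar\pi=1-\pi$ and $Y_n=\bar\pi Z_n\bar\pi$. Then $\pi Z_n\pi\to0$, so $\norm{Y_n}_2^2\to1-2\tr(\pi\sigma)$. In particular $\tr\sigma\le1/2$. Lemma \ref{lem_decoupling}$(iii)$ gives $\Ex(Z_n)=\Ex(Y_n)+o(1)$. We decompose
$$Z_n^2=\big(Z_n^2-\bar\pi Z_n^2\bar\pi\big)+\bar\pi Z_n\pi Z_n\bar\pi+Y_n^2$$
and take the trace of each term against $H$.
\begin{itemize}
\item The first trace converges to $\tr\big((H-\bar\pi H\bar\pi)\sigma\big)$, because $H-\bar\pi H\bar\pi$ has finite rank.
\item The second is at least $m\tr(\pi\sigma)+o(1)$. Indeed $\bar\pi Z_n\phi\wto0$ for each $\phi\in\Ran\pi$, and the essential spectrum of $H$ starts at $m$.
\item For the third, \eqref{Kato} gives
$$\tr(HY_n^2)-\frac\alpha2\Ex(Y_n)\ge\Big((1-a)m-\norm{\bar\pi(H-|\cD^0|)\bar\pi}\Big)\norm{Y_n}_2^2 .$$
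\end{itemize}
We drop the non-negative direct term, let $n\to\infty$, and then let $\pi$ increase to the identity. The result is
$$\liminf_{n\to\infty}q(Z_n)\ge\tr\big((H+m)\sigma\big)+(1-a)m\,(1-2\tr\sigma).$$
Since $H+m\ge g$ and $0\le\tr\sigma\le1/2$, this proves \eqref{essential}.

\step{2}{Proof of $(i)$.}
The set of stationary states of energy at most $c$ is compact by Theorem \ref{thm_HVZ}. By Step 1, inequality \eqref{Loja} holds near each of its points. So the energy is locally constant on this set, and it takes finitely many values there.

\step{3}{Proof of $(ii)$ for projectors.}
Write $E=E^\nu(N)$. By \cite[Theorem 1 and Proposition 2]{HLS}, the set $\cZ$ is compact, the mixed states of charge $N$ whose energy tends to $E$ approach $\cZ$ in $\cX$, and each $P_*\in\cZ$ is a spectral projector $\chi_{(-\infty,\mu]}(\cD_{P_*})$. It is therefore enough to prove \eqref{stability} near each point of $\cZ$.

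Covering $\cZ$ by finitely many neighborhoods on which \eqref{Loja} holds, we find $\eps,\theta>0$ such that
$$(\E^\nu(P)-E)^{1-\theta}\le C\norm{G^\nu(P)}_2\qquad\text{for }P\in\cM(N)\text{ with }\E^\nu(P)\le E+\eps .$$
Along the flow \eqref{flow} started in this set, $\norm{\dot P}_2\le-C\frac{d}{dt}(\E^\nu(P)-E)^\theta$. So the trajectory has finite length and converges to a stationary state, whose energy must be $E$. Hence
\begin{equation}\label{dist_pure}
\dist_\cX(P,\cZ)\le C(\E^\nu(P)-E)^\theta .
\end{equation}

\step{4}{Proof of $(ii)$ for mixed states.}
Let $P_*\in\cZ$. Let $\mu_-$ be the top of the spectrum of $\cD_{P_*}$ on $\Ran P_*$, and let $\mu_+\ge\mu_-$ be its bottom on $\ker P_*$. By \eqref{Koopmans}, $\mu_-<m$ and $\mu_+>-m$. If $\mu_-=\mu_+$, this number would be a discrete eigenvalue with eigenvectors in both subspaces. That is impossible for a spectral projector. So there are $\mu\in\R$ and $\gamma>0$ with $(\cD_{P_*}-\mu)(1-2P_*)\ge3\gamma$.

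Let $\Gamma$ be a mixed state of charge $N$ close to $P_*$ in $\cX$. Put $P=\Gamma^\sharp$ and $\delta=\Gamma-P=(1-2P)|\delta|$. By \eqref{round}, $\norm{\delta}_1$ is small. Hence $P$ belongs to $\cM(N)$ and is close to $P_*$, and $\tr\delta=0$. It follows that
$$\tr(\cD_P\delta)=\tr\big((\cD_P-\mu)(1-2P)|\delta|\big)\ge2\gamma\norm{\delta}_1 .$$
Since $|\cB(\delta)|\le C\norm{\delta}_1^2$, formula \eqref{expand} gives $\E^\nu(\Gamma)\ge\E^\nu(P)+\gamma\norm{\delta}_1$. Together with \eqref{dist_pure}, this proves \eqref{stability} with $p=1/\theta$.\qed

\section{Proof of Theorem \ref{thm_minmax} and Corollary \ref{cor_weak}}\label{sec_minmax}

We write $\Theta=\Theta^\nu(N)$. We shall use the following property of cup products: if $\omega^j$ vanishes on an open set and $\omega^k$ vanishes on another, then $\omega^{j+k}$ vanishes on their union.

\step{1}{Proof of $(i)$.}
Given Theorem \ref{thm_HVZ}, this is the classical argument of Lusternik and Schnirelmann. Let $c=c_j<\Sigma^\nu(N)$, and let $O$ be an open neighborhood of the set of stationary states of energy $c$. For small $\eps$, the flow \eqref{flow} deforms $\{\E^\nu<c+\eps\}$ into $\{\E^\nu<c-\eps\}\cup O$.

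If there were no such stationary state, we could take $O=\emptyset$, contradicting the definition of $c_j$. If there are finitely many, we take for $O$ a disjoint union of contractible sets. Then $\omega^{j+1}$ vanishes on $\{\E^\nu<c+\eps\}$, and $c_{j+1}>c_j$. So either $c_0,\dots,c_k$ are distinct, or one of these levels carries infinitely many stationary states.

\step{2}{Upper bounds.}
By \eqref{expand} and \eqref{sign}, on a projective subspace we have
$$\E^\nu(P'\pm\kb ff)=\E^\nu(P')\pm\langle f,\cD_{P'}f\rangle .$$
Since $\omega^k\ne0$ on a projective subspace of complex dimension $k$, this proves $(ii)$. The operators $P'-\Pi$ and $\cD_{P'}-\cD^0$ are compact, so $e_j(P')\le m$ for all $j$. Hence $c_k\le E^\nu(N-1)+m$. Removing a particle from $P'\in\cM(N+1)$ gives in the same way $c_k\le E^\nu(N+1)+m$. Thus $c_k\le\Theta$.

To finish the proof of $(iii)$, we fix $g\in(0,m)$ and set
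$$U:=\{P\in\cM(N):\E^\nu(P)<\Theta-g\}.$$
This set is bounded, and we must show that some power of $\omega$ vanishes on it. No compactness is available at these energies. We use \eqref{Koopmans} instead.

\step{3}{Sets on which the mean-field operator is almost constant.}
Let $O\subset U$ be open. Assume that $\norm{\cD_P-\cD_*}\le g/2$ on $O$, where $\cD_*=\cD_{P_*}$ for some $P_*\in O$. Let $L_-$, $L_0$ and $L_+$ be the spectral subspaces of $\cD_*$ for the intervals
$$(-\infty,-m+g/4],\qquad(-m+g/4,m-g/4),\qquad[m-g/4,\infty).$$
For $f\in L_0$ we have $\norm{(\cD_*-\cD^0)f}\ge\frac g4\norm f$. Hence $\dim L_0\le(4\norm{\cD_*-\cD^0}_6/g)^6\le n_0$, with an integer $n_0$ which depends only on $g$ and $U$. We claim that
\begin{equation}\label{local_vanishing}
\omega^{2^{n_0}}=0\quad\text{on }O .
\end{equation}

Fix an orthonormal basis of $L_0$. For a subset $I$ of this basis, let $P_I$ be the orthogonal projector onto $L_-\oplus{\rm span}\,I$. Then $P_I-\Pi\in\gS_2$. Indeed, $\cD_*$ is a Hilbert-Schmidt perturbation of $\Pi\cD_*\Pi+(1-\Pi)\cD_*(1-\Pi)$. The spectral projectors of the latter operator at points of $(-m,m)$ differ from $\Pi$ by finite-rank operators, and Cauchy's formula applies.

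Let $P\in O$. By \eqref{Koopmans}, $\Ran P\cap L_+=\{0\}$ and $\ker P\cap L_-=\{0\}$. The orthogonal projection from $\Ran P$ to $L_-$ is Fredholm, and it is onto by the second property. By the first property, its kernel projects injectively into $L_0$. So we can choose $I$ such that this kernel projects bijectively onto ${\rm span}\,I$. Then $P_I:\Ran P\to\Ran P_I$ is invertible, which means that $\norm{P-P_I}<1$.

If the set $\{P\in\cM(N):\norm{P-P_I}<1\}$ is not empty, it consists of the projectors onto the graphs of all Hilbert-Schmidt operators from $\Ran P_I$ to $\ker P_I$. It is therefore contractible. At most $2^{n_0}$ such open sets cover $O$, and \eqref{local_vanishing} follows.

\step{4}{A covering of $U$.}
The idea is that a ball of $\ell^2$ looks finite-dimensional at any fixed scale of the $\ell^\infty$ norm, an observation we borrow from the theory of mean dimension \cite{Tsukamoto}. For every $\gamma>0$ and $Q\in\cX$,
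\begin{equation}\label{interpolation}
\norm{W(Q)}\le\gamma\norm{Q}_\cX+C_\gamma\sup_{x,y}|Q(x,y)| .
\end{equation}
For the direct term, split $\rho_Q$ smoothly at the frequency $t$. The low frequencies contribute at most $C\sqrt t\,\norm{\rho_Q}_\cC$ to $\sup|V_{\rho_Q}|$, and the others at most $C_t\sup|\rho_Q|$. For the exchange term, the region $|x-y|>1/t$ contributes at most $Ct\norm Q_2$, and Schur's test bounds the rest by $Ct^{-2}\sup|Q(x,y)|$. This proves \eqref{interpolation}.

Let $z(P)$ be the sequence of real and imaginary parts of the entries of $(P-\Pi)(x,y)$, for $(x,y)\in h\Z^6$. Because of the cut-off, $z$ is a continuous map from $U$ to a bounded subset of $\ell^2$. For the same reason,
$$\sup_{x,y}|(P-P')(x,y)|\le C\norm{z(P)-z(P')}_{\ell^\infty}+Ch\norm{P-P'}_2 .$$
By \eqref{interpolation}, we can therefore fix $h,\eps>0$ such that, for $P,P'\in U$,
$$\norm{z(P)-z(P')}_{\ell^\infty}\le4\eps\quad\Longrightarrow\quad\norm{\cD_P-\cD_{P'}}\le g/2 .$$
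There is an integer $n_1$ such that, for each $P\in U$, at most $n_1$ coordinates of $z(P)$ have modulus $\eps$ or more. Consider the disjoint grids
$$A_l=\Big\{\pm\eps\Big(j+\frac l{n_1+1}\Big)\ :\ j=1,2,\dots\Big\},\qquad l=0,\dots,n_1 .$$
Let $U_l$ be the set of $P\in U$ such that no coordinate of $z(P)$ lies in $A_l$. By the pigeonhole principle, $U_0,\dots,U_{n_1}$ cover $U$.

We partition $U_l$ according to the component of $\R\setminus A_l$ in which each coordinate lies. The pieces are open, because the coordinates of an element of $\ell^2$ tend to $0$. The components have length at most $4\eps$, so Step 3 applies to each piece. Hence $\omega^{2^{n_0}}=0$ on $U_l$, and $\omega^k=0$ on $U$ for $k\ge(n_1+1)2^{n_0}$. For these $k$ we get $c_k\ge\Theta-g$. This completes the proof of Theorem \ref{thm_minmax}.\qed

\begin{proof}[Proof of Corollary \ref{cor_weak}]
Let $\bar D=D^0-\bar\nu*|\cdot|^{-1}$, and let $\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues in $(0,1)$. We recall three facts about the limit $\alpha\to0$ from \cite[Theorem 2 and its proof]{HLS}.
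\begin{itemize}
\item For each $n\in\Z$, $E^\nu(n)$ converges to a number $I(n)$. The function $I$ is $1$-Lipschitz, and $I(n)=I(0)+\lambda_1+\dots+\lambda_n$ for $n\ge1$. Also $\norm{\cD^0-D^0}\to0$, so that $m\to1$ and $E^0(K)\to|K|$.
\item $E^\nu(n)\ge\kappa_1|n|-\kappa_2$ with positive constants independent of $\alpha$ (Lemma 18 there).
\item Projectors of bounded energy satisfy a bound on $\norm{P-\Pi}_\cX$ which is uniform in $\alpha$. This is shown in Step 3 of that proof, which uses only an upper bound on the energy. For such projectors, $\norm{\cD_P-\bar D}=O(\alpha)$.
\end{itemize}
The first two facts and Proposition \ref{prop_pair} show that $\Sigma^\nu(N)$ and $\Theta$ both converge to $I(N-1)+1$.

By the same theorem, $E^\nu(N-1)$ has a minimizer $P'$ for small $\alpha$. It fills the non-positive spectrum of $\cD_{P'}$ and its first $N-1$ positive eigenvalues. So $e_{k+1}(P')\to\lambda_{N+k}$, and Theorem \ref{thm_minmax}$(ii)$ gives, for each fixed $k$,
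$$c_k\le\Theta-(1-\lambda_{N+k})+o(1).$$
In particular $c_k<\Sigma^\nu(N)$ for small $\alpha$, and $c_k$ is then the energy of a stationary state.

On the other hand, fix $g\in(0,1)$. By the third fact, Step 3 above applies with $O=U$ for small $\alpha$, and with $n_0$ independent of $\alpha$. So there is an integer $k(g)$ such that $c_{k(g)}\ge\Theta-g$ for small $\alpha$. Put $g_1=1/2$ and $g_{j+1}=(1-\lambda_{N+k(g_j)})/2$. For each fixed $j$ and small $\alpha$,
$$c_{k(g_j)}<\Theta-g_{j+1}\le c_{k(g_{j+1})}<\Sigma^\nu(N).$$
This gives as many distinct energies as we wish.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem_Grass}}

\step{1}{The rank $r$.}
We begin with Lieb's argument \cite{Lieb}. On diagonal matrices $x$ with entries in $[0,1]$, the function $F$ is affine in each entry, by \eqref{sign_b}. It is also concave along the lines on which two entries vary with a fixed sum. Moving along such lines, we reach a matrix with the same trace and at most one entry in $(0,1)$, without increasing $F$. We then round this entry in a favorable direction. This gives a projector $v$ with
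$$F(v)\le F(x),\qquad|\tr v-\tr x|<1 .$$
Now $F$ vanishes at $\lambda$, and at the two matrices obtained by replacing $\lambda_1$ by $0$ or by $1$. In these three cases $v$ must have rank $r$. Hence
\begin{equation}\label{trace_close}
|r-\tr\lambda|<1\qquad\text{and}\qquad0<r<d .
\end{equation}

\step{2}{Critical points with $F>0$ have Morse index at least four.}
Let $v$ be a critical point of $F$ on $\Gr(r,d)$ with $F_0:=F(v)>0$. Let $h$ be the Hermitian matrix defined by
$$F(v+\delta)=F_0+\tr(h\delta)+b(\delta).$$
Then $[h,v]=0$. Since $b$ is homogeneous of degree two,
\begin{equation}\label{Euler}
\tr\big(h(v-\lambda)\big)=2F_0 .
\end{equation}
Let $s_1\ge s_2\ge\cdots$ be the eigenvalues of $h$ on $\Ran v$, with orthonormal eigenvectors $f_i$. Let $t_1\le t_2\le\cdots$ be those on $\ker v$, with orthonormal eigenvectors $g_j$. The projectors $v-\kb{f_1}{f_1}$ and $v+\kb{g_1}{g_1}$ do not have rank $r$. The values of $F$ there are $F_0-s_1$ and $F_0+t_1$, so our assumption gives
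\begin{equation}\label{flip}
s_1<F_0,\qquad-t_1<F_0 .
\end{equation}

Suppose that $t_2<s_1$. For a unit vector $u\in{\rm span}(f_1,g_1,g_2)$, property \eqref{sign_b} gives
$$F\big(v-\kb{f_1}{f_1}+\kb uu\big)\le F_0-(s_1-t_2)\big(1-|\langle f_1,u\rangle|^2\big).$$
So the Hessian is negative definite on the tangent space of a copy of $\C\mathbb P^2$, and the index is at least four. If $s_2>t_1$, the same conclusion follows from the projectors $v+\kb{g_1}{g_1}-\kb uu$ with $u\in{\rm span}(g_1,f_1,f_2)$.

It remains to exclude the case in which neither inequality holds. Let $\mu$ be the point closest to $0$ in the closed interval with endpoints $s_1$ and $t_1$. Then $s_i\le\mu\le t_j$ for all $i,j\ge2$. By \eqref{Euler} and \eqref{trace_close},
\begin{align*}
2F_0&=\mu(r-\tr\lambda)+\sum_i(s_i-\mu)\langle f_i,(1-\lambda)f_i\rangle+\sum_j(\mu-t_j)\langle g_j,\lambda g_j\rangle\\
&\le|\mu|+(s_1-t_1)_+ .
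\end{align*}
The right-hand side equals $s_1$ if $\mu>0$, it equals $-t_1$ if $\mu<0$, and it equals $(s_1-t_1)_+$ if $\mu=0$. In each case it is smaller than $2F_0$, by \eqref{flip}. This is a contradiction.

\step{3}{Conclusion.}
The manifold $\Gr(r,d)$ is compact, and the Morse index is lower semi-continuous. Take a Morse function $\tilde F$ close enough to $F$ in $C^2$. By Step 2, its critical points in $\{\tilde F\ge\eps/3\}$ all have index at least four. Choose a regular value $\eps'\in(\eps/3,\eps/2)$ of $\tilde F$. We may assume that $\{\tilde F\le\eps'\}\subset\{F\le\eps\}$. Up to homotopy, $\Gr(r,d)$ is obtained from $\{\tilde F\le\eps'\}$ by attaching cells of dimension at least four \cite[\S3]{Milnor}. By cellular approximation, every map from $S^2$ can be deformed into this set.\qed

\end{document}
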